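# Ergodicity of the Zeros of Random Analytic Functions with Arbitrary Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean density of zeros of the random analytic functions of the sphere, the plane and the hyperbolic plane when the amplitudes are independent and share an arbitrary distribution. The density is exactly uniform if and only if that distribution is a centered circular Gaussian (on the sphere, infinitely many degrees are used). No moment or regularity assumption is made. In the plane the uniform law nevertheless holds asymptotically, on the scale of a single Planck cell and in every irrational direction, for every nondegenerate distribution whose mean density is locally finite. This includes distributions with no finite moment of positive order. Examples show that rational directions must be excluded and that the hyperbolic plane behaves differently.

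## I. INTRODUCTION

Two properties are commonly attributed to the eigenstates of a chaotic system. In Hilbert space, their amplitudes behave like independent Gaussian variables. In phase space, the zeros of their Bargmann function are spread uniformly. The first property implies the second. This was shown for the sphere by Bogomolny, Bohigas and Lebœuf [1], and for the plane and the hyperbolic plane by Lebœuf [2] (see also Ref. [3]). Our purpose is to find out how much of the Gaussian hypothesis the uniform law needs.

Within the class of Gaussian analytic functions, the mean density determines the function up to a nonvanishing factor [4]. Outside that class the known results are asymptotic. Kabluchko and Zaporozhets [5] proved equidistribution on macroscopic scales under a logarithmic moment condition. Error bounds for random signs and equidistribution on intermediate scales were obtained in Refs. [6,7]. On the scale of the spacing between zeros, universality was proved by Tao and Vu [8] and by Nguyen and Vu [9] for amplitudes with $2+\epsilon$ moments whose first two moments are Gaussian (see also Ref. [10]). These local results compare the function with a Gaussian one, which is impossible for heavy-tailed amplitudes.

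The model is set up in section II. In section III we show that the theorem of Ref. [2] is an equivalence: the mean density alone forces the amplitudes to be Gaussian. The closest earlier statement we know is that of Braverman, Mallows and Shepp [11], who characterized the normal law among symmetric laws by the first absolute moments of its partial sums. Corrections depending on the third and fourth moments were found for the number of real roots in Ref. [12].

Section IV extends the uniform law of the plane, on the scale of the spacing, to every distribution for which the mean density is locally finite. No variance, centering, symmetry or regularity of the tails is required.

## II. RANDOM ANALYTIC FUNCTIONS

Let $a_0,a_1,\dots$ be independent copies of a complex random variable $a$ which is not almost surely constant. With $\hbar=1$, put $\psi(z)=\sum_m w_ma_mz^m$ and $K(z)=\sum_m w_m^2|z|^{2m}$, where

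$$
(w_m^2,\;K)=\begin{cases}\binom Nm,\quad (1+|z|^2)^N & SU(2)\\[2pt] 1/m!,\quad e^{|z|^2} & W_1\\[2pt] \binom{L+m-1}{m},\quad (1-|z|^2)^{-L} & SU(1,1).\end{cases}\tag{1}
$$

Any real $L>0$ is allowed. The two series are assumed to converge almost surely in the plane and in the unit disk, respectively. Brackets denote averages.

Let $\rho(A)$ be the mean number of zeros in a set $A$. The uniform measure of Ref. [2] is $d\rho_0=(4\pi)^{-1}\Delta\log K\,d^2z$. With $\theta=\arg z$, write

$$
S(z)=\frac{\psi(z)}{\sqrt{K(z)}}=\sum_m c_ma_m,\qquad c_m=b_me^{im\theta},\quad b_m\ge0,\quad\sum_m b_m^2=1 .
$$

Put $U=\langle\log|S|\rangle$. The counting measure $n_\psi$ of the zeros satisfies

$$
n_\psi-\rho_0=\frac1{2\pi}\Delta\log|S|.\tag{2}
$$

Let $G$ be a centered circular Gaussian with $\langle|G|^2\rangle=1$, and let $\gamma=\langle\log|G|\rangle$. If $a=G$ then $U\equiv\gamma$, so $\rho=\rho_0$. This is the result of Refs. [1,2].

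### The weights

The large parameter is $M=|z|$ for $W_1$ and $M=(1-|z|^2)^{-1}$ for $SU(1,1)$. For $SU(2)$ we take $|z|=1$ and $M=\sqrt N/2$. Estimates are for large $M$, with positive constants $c,C$ independent of $M$.

The $b_m^2$ are binomial, Poisson or negative binomial probabilities. Hence $b_m$ is unimodal, its maximum satisfies $cM^{-1/2}\le b_*\le M^{-c}$, and a neighbor of the mode has weight at least $cb_*$. Interpolate $b_m$ by Gamma functions. Stirling's formula, valid in a complex neighborhood of $1\le y\le2$, gives

$$
M^{1/2}\,b_{x_0+My}\longrightarrow\beta(y)\quad\text{with all derivatives on }[1,2].\tag{3}
$$

Here $x_0=N/2,\ |z|^2,\ 0$ in the three cases. The limit is a positive multiple of $e^{-y^2/4}$ in the first two and of $y^{(L-1)/2}e^{-y/2}$ in the third.

### Small values

We use Esseen's concentration inequality [13], applied to real or imaginary parts. For independent $X_m$ with independent copies $X_m'$,

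$$
\sup_w\Pr\Big(\Big|\sum X_m-w\Big|\le\lambda\Big)\le C\Big(\sum\big\langle\min(1,|X_m-X_m'|^2/\lambda^2)\big\rangle\Big)^{-1/2}.\tag{4}
$$

For $X_m=c_ma_m$, Eq. (3) bounds the last sum from below by $c\langle\min(M,|a-a'|^2/\lambda^2)\rangle$. Hence

$$
\Pr(|S|\le\lambda)\le C(\lambda+M^{-1/2}).\tag{5}
$$

If $\langle|a|^2\rangle=\infty$, the same bound shows that $|S|\to\infty$ in probability, uniformly in $\theta$.

For smaller values we use a lacunary subsequence, as in Ref. [8]. Choose two disjoint closed disks, each containing $a$ with probability at least $p>0$. Each $a_m$ can be generated so that, with probability $2p$, it is chosen by a fair coin from two previously sampled points, one in each disk. The distance between these points lies in a fixed interval $[\delta,1/\delta]$.

Starting at the mode, select indices $m_1<\dots<m_n$ with $b_{m_{i+1}}\le\delta^2b_{m_i}/4$ and $b_{m_n}>4e^{-x}/\delta$. Different outcomes of their coins give values of $S$ more than $2e^{-x}$ apart. Thus $\Pr(|S|\le e^{-x})\le(1-p)^n$.

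As long as $b_m\ge e^{-x}$, the ratio $b_{m+1}/b_m$ is at least $c$ when $x\le M$. For the two series it is at least $c/x$ when $x\ge M$. Selecting the indices greedily gives

$$
\Pr(|S|\le e^{-x})\le\begin{cases}e^{-cx},&\log M\le x\le M,\\ e^{-c\sqrt x},&x\ge M\quad\text{(the two series)}.\end{cases}\tag{6}
$$

For the two series it follows that, for each fixed $A\ge2$,

$$
\langle(\log^-|S|)^2\rangle\le C,\qquad\big\langle\log(1+M^{-A}/|S|)\big\rangle\le CM^{-cA},\tag{7}
$$

with $c$ independent of $A$. The second bound comes from splitting at $|S|=M^{-A/2}$ and using Cauchy–Schwarz. Eq. (7) also holds on the sphere whenever $\langle(\log^-|S|)^4\rangle\le M^C$, because the event $|S|\le e^{-M}$ is then negligible. In the plane, Eqs. (5)–(7) use only the terms from the mode onwards.

Suppose now that $a$ has finite variance $\sigma^2$ and that $\theta$ stays away from $\pi\mathbb Z$. Summation by parts gives $\sum c_m=O(b_*)$ and $\sum c_m^2=O(b_*^2)$. By Lindeberg's theorem $S$ tends in law to $\sigma G$, with bounded second moment. Whenever Eq. (7) holds we therefore have

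$$
U(z)\longrightarrow\gamma+\log\sigma .\tag{8}
$$

## III. EXACT ERGODICITY

**Theorem 1.** *Suppose that $\rho$ is a finite constant multiple of $\rho_0$ for $W_1$, or for $SU(1,1)$ with one value of $L$, or for $SU(2)$ with infinitely many $N$. Then $a$ has the law of $\sigma G$ for some $\sigma>0$. Conversely, these laws give $\rho=\rho_0$.*

The converse was recalled above. Assume $\rho=\kappa\rho_0$. We first show that $U$ is constant and then recover the moments of $a$ one order at a time.

### The first two moments

The probability of a zero in $|z|<\epsilon$ is $O(\epsilon^2)$. For large $C_0$, the event $\sum_{m\ge2}w_m|a_m|2^{-m}\le C_0$ has positive probability. On it, Rouché's theorem produces such a zero whenever $\epsilon\le1/2$ and $w_1|a_1|\epsilon>|a_0|+4C_0\epsilon^2$. By independence,

$$
\Pr(|a|>x)+\Pr(|a|<1/x)\le Cx^{-2}.
$$

Hence $\langle|a|^p\rangle<\infty$ for $0<p<2$, and $\log|a|$ has all moments. The function $\langle\log|\psi|\rangle$ is then subharmonic and finite at the origin. By Eq. (2), $U-\frac12(\kappa-1)\log K$ is harmonic, with mean $\langle\log|a|\rangle$ on circles about the origin.

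On the sphere there are $N$ zeros $\zeta_j$, so $\kappa=1$. Since $U$ is harmonic and bounded above, $U\equiv\langle\log|a|\rangle$. For $|z|=1$,

$$
\log^-|S|\le N+\log^-|a_N|+\sum_j\log^-|z-\zeta_j| .
$$

The right side has fourth moment $O(N^4)$ because $\rho=\rho_0$. Thus Eq. (7) holds.

For the two series, $U\ge-C$ by Eq. (7). For $1<p<2$, Parseval's identity and Jensen's inequality bound the circular mean of $U$ by

$$
\frac1p\log\Big(\langle|a|^p\rangle\sum b_m^p\Big)\le\Big(\frac1p-\frac12\Big)\log M+C_p .
$$

Since $\log K\ge c\log M$, these two bounds force $\kappa=1$.

In all three cases the circular means of $U$ therefore equal $\langle\log|a|\rangle$. An infinite variance would make $U$ tend to infinity uniformly. So the variance is finite, and we normalize it to one.

On the sphere, Eq. (8) now gives $U\equiv\gamma$. For the series we have $U\ge-C$ and $\int e^{2U}d\theta/2\pi\le\langle|a|^2\rangle$. Hence Eq. (8) holds in $L^1(d\theta)$, and Poisson's formula again gives $U\equiv\gamma$.

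At $\theta=0$ we have $\sum c_m\to\infty$, so a nonzero mean would give $U\to\infty$. Thus $\langle a\rangle=0$, and at $\theta=0$ the sum $S$ tends to a Gaussian vector with the covariance of $a$. If its principal standard deviations are $\sigma_1,\sigma_2$, then

$$
U\to\gamma+\log\frac{\sigma_1+\sigma_2}{\sqrt2},\qquad\sigma_1^2+\sigma_2^2=1 .
$$

Hence $\sigma_1=\sigma_2$, that is, $\langle a^2\rangle=0$.

### A Fourier identity

Put $\varphi_X(u)=\langle e^{i(\bar uX+u\bar X)}\rangle$, so that $\varphi_G=e^{-|u|^2}$ and $\varphi_S(u)=\prod\varphi_a(\bar c_mu)$. We claim that, for fixed $\theta\in\pi\mathbb Q$ and fixed $A$,

$$
|\varphi_S(u)|\le e^{-c\min(|u|^2,M)}\qquad(|u|\le M^A).\tag{9}
$$

Choose a positive integer $\ell$ with $\ell\theta\in2\pi\mathbb Z$. Keep only the multiples of $\ell$ in the window of Eq. (3), for which $c_m=b_m$. If $|u|\le cM^{1/2}$, the claim follows from $|\varphi_a(v)|\le e^{-|v|^2/2}$ for small $v$.

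For larger $u$, let $X=\mathrm{Re}\,[\bar u(a-a')]/\pi$ and let $\|\cdot\|$ be the distance to the nearest integer. From $|\varphi_a(bu)|^2=\langle\cos2\pi bX\rangle$ we get

$$
|\varphi_S(u)|\le\exp\Big(-c\Big\langle\sum\|b_mX\|^2\Big\rangle\Big).
$$

The covariance of $a$ is isotropic. So $c|u|\le|X|\le C|u|$ with probability at least $c$, uniformly in $u$.

For such $X$ we take finite differences, a device of Konyagin and Schlag [14]. Fix an integer $r>A$. As $\beta$ is analytic and not a polynomial, $\beta^{(r)}$ has no zero on some closed subinterval of $[1,2]$. Take the step

$$
q=\ell\big\lfloor\epsilon_0M(M^{1/2}/|X|)^{1/r}\big\rfloor
$$

with a small constant $\epsilon_0$, and note that $q\to\infty$. By Eq. (3), the $r$-th difference of $b_mX$ with step $q$ has modulus in $[c,1/2]$ for at least $cM$ of the retained indices. For each of them, one of $\|b_{m+iq}X\|$, $0\le i\le r$, is at least $2^{-r}c$. Thus $\sum\|b_mX\|^2\ge cM$, which proves Eq. (9).

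Next let $F(y)=\int_0^1(1-e^{-sy})\,ds/s$. Up to an additive constant, $F(y)-\log y$ is the exponential integral $E_1(y)$, which lies between $0$ and $\log(1+1/y)$. For integrable $X$,

$$
\frac1\pi\int\big(\varphi_X(u)-e^{-|u|^2}\big)e^{-\epsilon^2|u|^2}\frac{d^2u}{|u|^2}=\big\langle F(|G|^2/\epsilon^2)\big\rangle-\big\langle F(|X|^2/\epsilon^2)\big\rangle .\tag{10}
$$

Indeed, a power series expansion shows that $1-e^{i(\bar ux+u\bar x)}$ integrates against the same weight to $F(|x|^2/\epsilon^2)$.

Take $X=S$ and $\epsilon=M^{-A}$. Since $U=\gamma$, the right side is $O(M^{-cA})$ by Eq. (7). The region $|u|>\log M$ is smaller than every power of $1/M$, by Eq. (9) up to $M^{A+1}$ and by the damping factor beyond. Define

$$
h(v)=e^{|v|^2}\varphi_a(v)-1,\qquad R(u)=\sum_m\log\big(1+h(\bar c_mu)\big),
$$

$$
\mathcal I[f]=\frac1\pi\int_{|u|\le\log M}f(u)\,e^{-|u|^2}\frac{d^2u}{|u|^2}.
$$

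As $A$ is arbitrary, we have shown for every fixed $\theta\in\pi\mathbb Q$ that

$$
\mathcal I[e^R-1]=O(M^{-n})\quad\text{for all }n.\tag{11}
$$

In the domain of integration $|R|\le|u|^2/2$, because $h(v)=o(|v|^2)$. Rotating $u$ separately in each term shows that $\mathcal I[R]$ *does not depend on* $\theta$.

### The higher moments

Say that $a$ *matches to order* $n$ if $\langle|a|^n\rangle<\infty$ and $\langle a^p\bar a^q\rangle=\delta_{pq}\,p!$ for $p+q\le n$. This has been proved for $n=2$.

*(a) If $a$ matches to order $2k$, $k\ge1$, then $\langle|a|^{2k+2}\rangle<\infty$.*

Suppose not, and put $\mu_j(s)=\langle|a|^{2k}\min(1,s|a|)^j\rangle$. Then $s^2=o(\mu_2(s))$ as $s\to0$. For every $x$,

$$
\mu_1(s)\le sx^{2k+1}+\langle|a|^{2k}1_{|a|>x}\rangle^{1/2}\mu_2(s)^{1/2},
$$

so $\mu_1^2=o(\mu_2)$. Let $P=\sum b_m^{2k}\mu_2(b_m)$, which is at least $M^{-k-2}$.

Taylor's formula gives $|h(v)|\le C|v|^{2k}\mu_1(|v|)$ for $|v|\le1$. By Cauchy–Schwarz,

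$$
\Big(\sum|h(\bar c_mu)|\Big)^2\le o(P)\,|u|^{4k}(1+|u|)^2 .
$$

Therefore $\mathcal I[e^R-1]=\sum_m\mathcal I[h(b_mu)]+o(P)$. Since $|h(v)|\le C|v|^2e^{|v|^2}$ everywhere, extending these integrals to the whole plane costs $o(P)$. By Eq. (10) the $m$-th integral becomes

$$
\langle F(s^2|G|^2)\rangle-\langle F(s^2|a|^2)\rangle,\qquad s^2=b_m^2/(1-b_m^2).
$$

The Taylor polynomial of $F$ of degree $k$ cancels in this difference. By the integral defining $F$, the remainder has sign $(-1)^k$ and modulus comparable to $y^k\min(1,y)$ for all $y\ge0$. Hence

$$
(-1)^{k+1}\mathcal I[e^R-1]\ge cP-C\sum b_m^{2k+2}-o(P)\ge cP/2 .
$$

This contradicts Eq. (11).

*(b) If $a$ matches to order $n-1\ge2$ and $\langle|a|^n\rangle<\infty$, then it matches to order $n$.*

For $p+q=n$ put

$$
\kappa_{pq}=\frac{\langle a^p\bar a^q\rangle-\delta_{pq}\,p!}{p!\,q!},\qquad P=\sum b_m^n,\qquad s_j(\theta)=\frac1P\sum b_m^ne^{ijm\theta}.
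$$

Then $M^{-n}\le P\to0$, and

$$
R(u)=i^nP\sum_{p+q=n}\kappa_{pq}\,s_{p-q}(\theta)\,\bar u^pu^q+o(P|u|^n).
$$

If $n=2k$, the term of order $P$ in Eq. (11) gives $\kappa_{kk}=0$. For any $n$, expansion to second order gives

$$
\mathcal I[R]+\tfrac12(-1)^n(n-1)!\,P^2\sum_{p+q=n}|\kappa_{pq}|^2|s_{p-q}(\theta)|^2=o(P^2).
$$

Subtract this relation from the one at $\theta=0$. The term $\mathcal I[R]$ cancels exactly, and we obtain

$$
\sum_{p+q=n}|\kappa_{pq}|^2\big(1-|s_{p-q}(\theta)|^2\big)\longrightarrow0 .
$$

All the terms are nonnegative. Given $p\ne q$, choose $\theta=\pi/|p-q|$. An alternating sum of a nonnegative unimodal sequence is bounded by its largest term, so $|s_{p-q}|\le b_*^n/P\le1-c$. Hence $\kappa_{pq}=0$.

By (a) and (b), $a$ has all the moments of $G$. These determine the law, and Theorem 1 is proved.

## IV. ERGODICITY ON THE PLANCK SCALE – UNIVERSALITY

We now work in the plane. Put $Y=\log^+|a|$ and consider the condition

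$$
\big\langle Y^2/\log^2(2+Y)\big\rangle<\infty .\tag{12}
$$

**Theorem 2.** *Condition (12) holds whenever the mean number of zeros in the unit disk is finite. Under this condition, let $z\to\infty$ with $\arg z\to\theta_0\notin\pi\mathbb Q$. Then for every continuous compactly supported $f$,*

$$
\int f(\zeta-z)\,d\rho(\zeta)\longrightarrow\frac1\pi\int f\,d^2\zeta .\tag{13}
$$

*In particular, the mean number of zeros within any fixed distance $r$ of $z$ tends to $r^2$.*

For any $c>0$, Eq. (12) is equivalent to $\sum m\Pr(Y>cm\log m)<\infty$. Choose $C$ so that $\sum_kw_k|a_k|\le C$ with probability at least $1/2$. For large $m$, if $\sum_{k\ne m}w_k|a_k|\le C$ and $\log|a_m|>m\log m$, Rouché's theorem gives exactly $m$ zeros in the unit disk. This event has probability at least $\frac12\Pr(Y>m\log m)$, which proves the first assertion.

It suffices to prove Eq. (13) for smooth $f$. If the variance is finite, it follows from Eqs. (2), (7) and (8). From now on $\langle|a|^2\rangle=\infty$.

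Let $\omega_m$ be independent uniform phases, whose usefulness for logarithmic averages goes back to Offord (see Ref. [6]). Put

$$
\tilde S=\sum c_m\omega_ma_m,\qquad\Phi_t=\langle\log|\tilde S|\rangle_\omega,\qquad t=|z|^2 .
$$

The random variable $\Phi_t$ does not depend on $\theta$. We shall prove that

$$
\big\langle\log|S(z)|-\Phi_{|z|^2}\big\rangle\to0,\tag{14}
$$

$$
\langle\Phi_{t'}-\Phi_t\rangle\to0\quad\text{uniformly for }0\le t'-t\le C\sqrt t ,\tag{15}
$$

both differences being locally bounded in $L^1$. (The individual terms need not be integrable.) By Eq. (2),

$$
\int f(\zeta-z)\,d(n_\psi-\rho_0)=\frac1{2\pi}\int\Delta f(w)\big[\log|S(z+w)|-\Phi_{|z|^2}\big]d^2w .
$$

Eq. (14) holds along every admissible sequence, hence uniformly at the points $z+w$. Averaging the last identity then gives Eq. (13).

### Randomizing the phases

Let $\eta_m=|a_m|+V_m$, where the $V_m$ are independent and uniform on $[0,1]$. They serve only to break ties. Write $\langle\cdot\rangle_s$ for the average over $a$ conditioned on $\eta<s$.

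Splitting at $|a|=x$ and using Cauchy–Schwarz shows that $\langle|a|\rangle_s^2=o(\langle|a|^2\rangle_s)$ as $s\to\infty$, because the variance is infinite. Fix $s_0\ge1$ such that $\Pr(\eta<s)\ge\frac12$ and $\langle|a|\rangle_s^2\le\frac12\langle|a|^2\rangle_s$ for $s\ge s_0$. Put

$$
T=\max\big(s_0b_*,\ \max_mb_m\eta_m\big).
$$

Since $a$ is unbounded, $T/b_*\to\infty$ in probability.

Let $m_*$ be the index with $b_{m_*}\eta_{m_*}=T$, if there is one, and let $\mathcal F$ record $m_*$, $a_{m_*}$ and $V_{m_*}$. Given $\mathcal F$, the other amplitudes are independent and conditioned on $\eta_m<T/b_m$. With primes indicating $m\ne m_*$, define

$$
B^2=T^2+{\sum}'b_m^2\langle|a_m|^2\rangle_{\mathcal F},\qquad X_m=c_ma_m/B .
$$

This sum and those below converge absolutely, since $\sum\langle\min(1,b_m|a|)\rangle<\infty$ by Eq. (12). We have $|X_m|\le1$ and $\sum'\langle|X_m|^2\rangle_{\mathcal F}\le1$.

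For $p\ne q$,

$$
{\sum}'\langle X_m^p\bar X_m^q\rangle_{\mathcal F}=(T/B)^{p+q}{\sum}'e^{i(p-q)m\theta}H(T/b_m),\qquad H(s)=s^{-p-q}\langle a^p\bar a^q\rangle_s .
$$

On $s\ge s_1$, the function $s^{-p-q}a^p\bar a^q1_{\eta<s}$ has supremum and total variation at most $2\min(1,|a|/s_1)$. The factor $1/\Pr(\eta<s)$ is monotone and at most $2$. Since $b_m$ is unimodal and $e^{i(p-q)\theta_0}\ne1$, summation by parts gives

$$
\Big|{\sum}'\langle X_m^p\bar X_m^q\rangle_{\mathcal F}\Big|\le C_{pq}\,\chi(T/b_*),\tag{16}
$$

where $\chi(s)=\langle\min(1,|a|/s)\rangle\to0$ as $s\to\infty$.

Fix $u$, and let $1+\epsilon_m$ and $1+\tilde\epsilon_m$ be the conditional characteristic functions of $X_m$ and $\omega_mX_m$. As $T/b_*\to\infty$,

$$
\Big|{\prod}'(1+\epsilon_m)-e^{\sum'\epsilon_m}\Big|\le{\sum}'|\epsilon_m|^2\le4|u|^2{\sum}'\langle|X_m|\rangle_{\mathcal F}^2\to0,
$$

and likewise for $\tilde\epsilon_m$. The power series of $\sum'(\epsilon_m-\tilde\epsilon_m)$ contains only the moments in Eq. (16). Those with $p+q\ge2$ are bounded by one, so the series tends to zero by dominated convergence.

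Thus $\sum'X_m$ and $\sum'\omega_mX_m$, whose second moments are bounded, have the same conditional limit laws. These laws are rotation invariant, so the phase of the term $m_*$ does not affect the law of the modulus of the total. Consequently $|S|/B$ and $|\tilde S|/B$ have the same limit laws along every subsequence.

To deduce Eq. (14) we need the logarithms of these two ratios to be asymptotically uniformly integrable. We treat $S$. The argument for $\tilde S$ is the same, with $\omega a$ in place of $a$.

### The logarithmic singularity

Eq. (16) with $(p,q)=(1,0)$ gives $\langle|S|^2\rangle_{\mathcal F}\le CB^2$, which controls large values. For small values write

$$
\log\frac B{|S|}=\log Z+\log^+\frac T{|S|},\qquad Z=\frac B{\max(|S|,T)} .
$$

For $x\ge2$, the event $Z\ge x$ requires $T\le B/x$ and $|S|\le B/x$. The terms $m\ne m_*$ are then bounded by $B/x$, and their total conditional variance is at least $(B^2-T^2)/2\ge3B^2/8$. Eq. (4) gives $\Pr(Z\ge x)\le C/x$. It remains to prove that

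$$
\lim_{Q\to\infty}\ \limsup_{z\to\infty}\int_0^\infty\Pr\big(|S|\le\lambda\le T/Q\big)\frac{d\lambda}\lambda=0 .\tag{17}
$$

We need the following count, valid for $x>0$ and $0<\epsilon\le\frac12$:

$$
\#\{m:|b_m/x-1|\le\epsilon\}\le C+C\epsilon^{1/4}\,\#\{m:b_m\ge x/4\}.\tag{18}
$$

To prove it we may take $\epsilon$ small and $x\le2b_*$. If $x>b_*e^{-\sqrt\epsilon}$, the relation $b_{m+1}^2/b_m^2=t/(m+1)$ bounds the left side by $C+C\epsilon^{1/4}M$, while the count on the right is at least $cM$. Otherwise the indices on each side of the mode form an interval, at some distance $n$ from it, with $n\le\#\{m:b_m\ge x/4\}$. By concavity, $\log b_m$ drops by at least $\sqrt\epsilon/2n$ at each step in this interval, and by at most $3\epsilon$ in all. The interval thus has at most $1+6n\sqrt\epsilon$ points. This proves Eq. (18).

Now put

$$
\Lambda(s)=\sum_m\big\langle\min(1,b_m^2|a|^2/s^2)\big\rangle,\qquad\nu(s)=\sum_m\Pr(b_m\eta\ge s).
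$$

The function $\Lambda$ is nonincreasing, and $\Lambda(T)\le B^2/T^2+\nu(T)$. Moreover,

$$
\langle\nu(T)\rangle\le\sum_m\Pr\big(b_m\eta_m\ge\max_{k\ne m}b_k\eta_k\big)=1 .
$$

We divide the integral in Eq. (17) into three parts.

*First, $\lambda\le s_0b_*$.* This contributes at most $\langle\log^+(s_0b_*/|S|)\rangle$, which tends to zero by Eqs. (5) and (7).

*Second, $\Lambda(T)>(T/\lambda)^{1/8}$.* Here $Z=B/T$, so $Q\le T/\lambda\le(Z^2+\nu(T))^8$. The contribution is at most $\langle\log^+[(Z^2+\nu(T))^8/Q]\rangle$, which tends to zero uniformly as $Q\to\infty$.

*Third, the rest.* Here $\lambda>s_0b_*$ and $|S|\le\lambda$, and some index $m$ satisfies

$$
b_m\eta_m\ge Q\lambda,\qquad\Lambda(b_m\eta_m)\le(b_m\eta_m/\lambda)^{1/8}.
$$

We use a union bound over $m$. In the $m$-th event, replace $(a_m,\eta_m)$ by an independent copy $(a,\eta)$. Then intersect with the independent event $\eta_m<s_0$, which has probability at least $\frac12$ and on which $|c_ma_m|\le\lambda$. The total probability is at most $2\langle\#\mathcal J\rangle$, where

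$$
\mathcal J=\big\{m:\ |S+c_ma|\le2\lambda,\ \ b_m\eta\ge Q\lambda,\ \ \Lambda(b_m\eta)\le(b_m\eta/\lambda)^{1/8}\big\}.
$$

The gain is that the same sum $S$, independent of $a$, now appears for every $m$.

Take $Q\ge8$. For $m\in\mathcal J$ we have $\big|b_m|a|-|S|\big|\le2\lambda$ and $b_m\eta\le|S|+3\lambda$. So $\mathcal J$ is empty unless

$$
\eta\ge Q\lambda/b_*,\qquad|S|\ge Q\lambda/2,\qquad\Lambda(2|S|)\le(2|S|/\lambda)^{1/8}.
$$

Apply Eq. (18) with $x=|S|/|a|$ and $\epsilon=2\lambda/|S|$. The average over $a$ of $\#\{m:b_m|a|\ge|S|/4\}$ is at most $64\Lambda(2|S|)$. Hence

$$
\langle\#\mathcal J\rangle\le C\Pr(\eta\ge Q\lambda/b_*)+C\big\langle(\lambda/|S|)^{1/8}\,1_{\lambda\le2|S|/Q}\big\rangle .
$$

Integration against $d\lambda/\lambda$ over $\lambda>b_*$ gives at most $C\langle\log^+(\eta/Q)\rangle+CQ^{-1/8}$.

This proves Eq. (17). Therefore $\log|S|-\log|\tilde S|$ is bounded in $L^1$ and its mean tends to zero. Averaging over the phases gives Eq. (14).

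### Radial translations

A change of radius is nearly a shift of the index, and a shift preserves the law of the amplitudes. This resembles the statistical tilt symmetry of disordered systems [15].

Let $x=(x_m)$ be a nonzero, nonnegative sequence decaying faster than any exponential, and put $\Phi(x)=\langle\log|\sum x_m\omega_m|\rangle_\omega$. Jensen's formula gives $\log\max x_m\le\Phi(x)\le\log\sum x_m$.

For real $d_m=O(m+1)$, the function $\zeta\mapsto\langle\log|\sum x_me^{\zeta d_m}\omega_m|\rangle_\omega$ is subharmonic and depends only on $\mathrm{Re}\,\zeta$. It is therefore convex. If $|d_m|\le\epsilon D_m$ with $0<\epsilon\le1$, comparison with its values at $\zeta=\pm1/\epsilon$ gives

$$
|\Phi(xe^d)-\Phi(x)|\le\epsilon\log\frac{\sum x_me^{D_m}}{\max x_m}.\tag{19}
$$

Take $x_m=b_m(t)|a_m|$, so that $\Phi(x)=\Phi_t$. Put $I_m=-\log b_m(t)$ and $k=m-t$. By Stirling's formula,

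$$
I_m\ge c+c\min(k^2/t,|k|)\quad\text{for all }m,
$$

$$
I_m\ge cm\log m\quad(m\ge t^2),\qquad I_m\le C(\log t+k^2/t)\quad(m\ge t/2).
$$

Let $\tau=t'-t$, $j=\lfloor\tau\rfloor$ and $d_m=\log[b_{m+j}(t')/b_m(t)]$. Then

$$
2d_m=-\tau+m\log(1+\tau/t)-\sum_{i=1}^j\log\frac{m+i}{t'} .
$$

For $|k|\le t/2$, expansion of the logarithms gives

$$
2d_m=\frac{k(\tau-j)}t-\frac{(\tau-j)^2+j}{2t}+O\Big(\frac{1+k^2/t}{\sqrt t}\Big)=O\Big(\frac{1+k^2/t}{\sqrt t}\Big).
$$

For the other indices, $|d_m|\le Ct^{-1/2}(m+t)\log t$. Thus Eq. (19) applies with $\epsilon=t^{-0.45}$ and $D_m=\min(I_m/4,\,m+t)$.

Call $m$ exceptional if $\log|a_m|>I_m/4$. The other indices contribute at most $\sum e^{-I_m/2}\le Ct$ to the numerator in Eq. (19). For the exceptional ones use $x_m\le\max x_m$. The logarithm in Eq. (19) is then at most

$$
\log\Big(1+\frac{Ct}{\max x_m}\Big)+Ct^{0.4}+\sum_{|k|>t^{0.7},\ m\text{ exceptional}}(1+D_m).
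$$

The first term has mean $O(\log t)$, because the first $m\ge t$ with $|a_m|\ge c$ occurs after a geometric waiting time. Eq. (12) implies $\Pr(Y>y)\le Cy^{-1.9}$, so the last sum has mean at most

$$
C\sum_{|k|>t^{0.7},\ m\le t^2}I_m^{-0.9}+C\sum_{m>t^2}m\Pr(Y>cm\log m)\le Ct^{0.34}.
$$

Hence $\langle|\Phi(xe^d)-\Phi_t|\rangle\le Ct^{-0.05}$.

The sequence $xe^d=(b_{m+j}(t')|a_m|)$ lacks the first $j$ weights at $t'$, each of which is at most $e^{-t/3}$. Restore them with new independent amplitudes, and call the resulting value $\Phi'$. It has the same law as $\Phi_{t'}$.

Let $S_1$ and $S_2$ be the randomly phased sums of the new and the old terms. Jensen's formula gives

$$
0\le\Phi'-\Phi(xe^d)=\langle\log^+|S_1/S_2|\rangle_\omega\le\big\langle\log^+(t|S_1|)+\log^-(t|S_2|)\big\rangle_\omega .
$$

The first term has mean at most $j\langle\log(1+te^{-t/3}|a|)\rangle=O(t^{-0.4})$. The mean of the second tends to zero by Eqs. (5) and (7), which apply to $S_2$. Thus $\Phi'-\Phi_t\to0$ in $L^1$.

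Finally, apply Eq. (19) without a shift, with $d_m=\log[b_m(t')/b_m(t)]$, $\epsilon=1$ and $D_m=C(m+t)$. The same division of the indices shows that $\Phi_{t'}-\Phi_t$ is locally bounded in $L^1$, since $\sum e^{D_m-3I_m/4}$ and $\sum D_m\Pr(Y>I_m/4)$ converge.

So $\Phi_{t'}-\Phi'$ is an integrable difference of two variables with the same law. Its mean is zero, as one sees by truncating both at $\pm n$ and using dominated convergence. This proves Eq. (15) and Theorem 2.

## V. CONCLUSIONS

For independent, identically distributed amplitudes, exact uniformity of the zeros is equivalent to the Gaussian hypothesis. In the plane, asymptotic uniformity in a Planck cell needs only a locally finite mean density. Three examples show the limits of these statements.

*Every rational direction must be excluded from Theorem 2.* For $\theta_0\in\pi\mathbb Z$ this follows from the concentration of roots on the real axis for real Gaussian amplitudes [2]. For the other $\theta_0\in\pi\mathbb Q$, let $a$ be real, symmetric and stable of index $\alpha<2$. Averaging $\log|\mathrm{Re}(e^{-i\phi}S)|$ over $\phi$ gives

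$$
U=\text{const}+\frac1\alpha\int\log\sum_m b_m^\alpha|\cos(m\theta-\phi)|^\alpha\,\frac{d\phi}{2\pi}.
$$

Let $g(\phi)$ be the mean of $|\cos(m\theta_0-\phi)|^\alpha$ over a period in $m$. It is positive, and it is not constant because it is not smooth. At $z=(r+iy)e^{i\theta_0}$ with $r\to\infty$, the function $U$ tends, up to a constant and a multiple of $\log r$, to $\alpha^{-1}\int\log g_y\,d\phi/2\pi$. Here $g_y$ is $g$ smoothed by a Gaussian of variance $2y^2/\alpha$. This limit is bounded in $y$, and by Jensen's inequality it is smaller at $y=0$ than at infinity. Its Laplacian is therefore nonzero, and Eq. (13) fails.

*Theorem 2 does not extend to the hyperbolic plane.* For an isotropic stable law of index $\alpha<2$, as $|z|\to1$,

$$
\langle\log|\psi|\rangle=\text{const}+\frac1\alpha\log\sum w_m^\alpha|z|^{\alpha m}=\text{const}-\frac{L-1+2/\alpha}2\log(1-|z|^2)+o(1).
$$

The limiting density is that of Ref. [2] with $L$ replaced by $L-1+2/\alpha$.

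*A single degree need not suffice in Theorem 1.* For $N=1$ and $a=1/G$, the root $-a_0/a_1$ is uniform on the sphere.

We have not determined whether a single degree $N\ge2$ suffices. The spherical analogue of Theorem 2 and the rate of convergence in Eq. (13) are also left open.

## References

[1] E. Bogomolny, O. Bohigas and P. Lebœuf, Phys. Rev. Lett. **68**, 2726 (1992).

[2] P. Lebœuf, *Random analytic chaotic eigenstates*, J. Stat. Phys. **95**, 651 (1999).

[3] A. Edelman and E. Kostlan, Bull. Amer. Math. Soc. **32**, 1 (1995).

[4] M. Sodin, *Zeros of Gaussian analytic functions*, Math. Res. Lett. **7**, 371 (2000).

[5] Z. Kabluchko and D. Zaporozhets, Ann. Probab. **42**, 1374 (2014).

[6] F. Nazarov, A. Nishry and M. Sodin, *Distribution of zeroes of Rademacher Taylor series*, arXiv:1507.02340.

[7] J. Benatar, A. Borichev and M. Sodin, *Zero distribution of power series and binary correlation of coefficients*, arXiv:2104.04812.

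[8] T. Tao and V. Vu, *Local universality of zeroes of random polynomials*, arXiv:1307.4357.

[9] O. Nguyen and V. Vu, *Roots of random functions: a framework for local universality*, arXiv:1711.03615.

[10] A. Ledoan, M. Merkli and S. Starr, J. Theoret. Probab. **25**, 496 (2012).

[11] M. Sh. Braverman, C. L. Mallows and L. A. Shepp, Teor. Veroyatnost. i Primenen. **40**, 270 (1995).

[12] A. Aguirre, H. H. Nguyen and J. Wang, *Real roots of random Weyl polynomials with general coefficients: expectation and variance*, arXiv:2511.07735.

[13] C. G. Esseen, Z. Wahrsch. Verw. Gebiete **9**, 290 (1968).

[14] S. V. Konyagin and W. Schlag, Trans. Amer. Math. Soc. **351**, 4963 (1999).

[15] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).
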